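\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,mathrsfs,esint}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\I}{Im}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rank}{rank}
\newcommand{\D}{\,\mathrm d}
\newcommand{\G}{\hat{\mathscr G}}
\newcommand{\F}{\hat{\mathscr F}}
\newcommand{\A}{\hat{\mathscr A}}
\newcommand{\E}{\bm E}

\begin{document}
\title{Modal expansion of electromagnetic scattering\\ on arbitrarily shaped dielectrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Born equation of electromagnetic scattering is commonly solved by an expansion in the eigenmodes of its Green operator, which is neither self-adjoint nor compact. This expansion is justified here. For every dielectric with a smooth boundary and almost every wave number $k$, it is shown that the eigenmodes have no Jordan chains, that they form a Riesz basis with brackets, and that the eigenvalues obey the sum rule $\sum_\lambda|\I\lambda|=k^3|V|/2\pi$. For clusters of smooth convex particles, the root vectors form such a basis at every $k$. The main tool is a bound on the frequency average of the logarithm of the scattering determinant, uniform over all lossy permittivities and all shapes of a given diameter. The same bound controls the incompleteness of the modes when the boundary has no regularity at all.
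\end{abstract}

\section{Introduction}
\subsection{Eigenmodes of the Born equation}
Let a homogeneous non-magnetic dielectric of susceptibility $\chi=\epsilon_r-1$ fill a bounded set $V\subset\mathbb R^3$, and let it be illuminated at wave number $k>0$, with time dependence $e^{i\omega t}$. The electric field in $V$ solves the \emph{Born equation}
\begin{equation}\label{eq:Born}
(\hat I-\chi\G_k)\E=\E_{\rm inc},\qquad
(\G_k\E)(\bm r):=(k^2+\nabla\nabla\cdot)\iiint_V\frac{\E(\bm r')e^{-ik|\bm r-\bm r'|}}{4\pi|\bm r-\bm r'|}\D^3\bm r'.
\end{equation}
The Green operator $\G_k$ is bounded on $L^2(V;\mathbb C^3)$. We use both the inner product and the bilinear form of this space:
\[
\langle\bm F,\E\rangle:=\iiint_V\overline{\bm F}\cdot\E\D^3\bm r,\qquad[\bm F,\E]:=\iiint_V\bm F\cdot\E\D^3\bm r .
\]

A \emph{smooth dielectric} is a bounded open set of class $C^\infty$. It may be disconnected or hollow. Its physical fields form the closed subspace $\Phi=\Phi(V;\mathbb C^3)$ of square-integrable fields that are divergence-free in $V$. Zhou \cite[Theorem 1.1]{Zhou} proved that $\G_k(\hat I+2\G_k)$ is compact on $\Phi$. Apart from $0$ and $-1/2$, the spectrum therefore consists of isolated eigenvalues $\lambda_j$ of finite multiplicity. The point $-1/2$ is the shape-independent resonance at $\epsilon_r=-1$.

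The practical interest of this spectrum lies in the formal solution
\begin{equation}\label{eq:formal}
\E=\sum_j\frac{[\E_j,\E_{\rm inc}]}{1-\chi\lambda_j}\E_j,\qquad\text{where }\G_k\E_j=\lambda_j\E_j,\quad[\E_i,\E_j]=\delta_{ij}.
\end{equation}
The modes $\E_j$ do not depend on $\chi$, so one family of modes solves the scattering problem for all materials. Expansions of this type go back to Voitovich--Katsenelenbaum--Sivov \cite{VKS} and Bergman--Stroud \cite{BS}. In nanophotonics they are known as expansions in material-independent modes \cite{FM,FMR} or in generalized normal modes \cite{CBS}.

Discreteness of the spectrum does not justify \eqref{eq:formal}, because radiation makes $\G_k$ non-self-adjoint. The Volterra integration operator, for example, is compact, has an imaginary part of rank one, and has no eigenvectors. One has to show that the modes are complete, that they can be normalized as above, and that the series converges. These are the three tasks of this paper.

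\subsection{Statement of results and outline of proof}
\begin{theorem}[Modal expansion at almost every wavelength]\label{thm:main}
Let $V$ be a smooth dielectric. For all $k>0$ outside a set of Lebesgue measure zero, the operator $\G_k\colon\Phi\longrightarrow\Phi$ has the following properties.
\begin{description}
\item[Absence of Jordan chains] Every eigenvalue is semisimple and of finite multiplicity. List the eigenvalues $\lambda_1,\lambda_2,\dots$ with multiplicities, by non-increasing distance from $\{0,-1/2\}$. The eigenmodes can be chosen so that $[\E_i,\E_j]=\delta_{ij}$.
\item[Riesz basis with brackets] There are integers $0=N_0<N_1<\cdots$ and a constant $L$ such that the projections $\hat P_n\bm F:=\sum_{N_{n-1}<j\le N_n}[\E_j,\bm F]\E_j$ satisfy
\begin{equation}\label{eq:Riesz}
\bm F=\sum_{n=1}^\infty\hat P_n\bm F,\qquad L^{-2}\|\bm F\|^2\le\sum_{n=1}^\infty\|\hat P_n\bm F\|^2\le L^2\|\bm F\|^2\qquad(\bm F\in\Phi).
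\end{equation}
The first series converges unconditionally in the $L^2$-norm.
\item[Solution of the Born equation] If $\E_{\rm inc}\in\Phi$ and $\hat I-\chi\G_k$ is invertible on $\Phi$, then the series \eqref{eq:formal}, summed in the same brackets, converges unconditionally to the solution of \eqref{eq:Born}. This covers every $\chi\notin\{-1,-2\}$ with $\I\chi\le0$.
\item[Sum rule] Writing $|V|$ for the volume, we have
\begin{equation}\label{eq:sumrule}
\sum_j|\I\lambda_j|=\frac{k^3|V|}{2\pi}.
\end{equation}
\end{description}
\end{theorem}

\begin{theorem}[Convex particles at every wavelength]\label{thm:convex}
Let $V$ be a finite union of smooth convex bodies with disjoint closures. For every $k>0$, the relations \eqref{eq:Riesz} and \eqref{eq:sumrule} hold with an absolute constant $L$, provided that multiplicities are algebraic and $\hat P_n$ is the Riesz projection of the $n$th group of eigenvalues. The exceptional set in Theorem~\ref{thm:main} is at most countable.
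\end{theorem}

The bodies in Theorem~\ref{thm:convex} may have flat or cylindrical parts, as rounded cubes, discs and rods do. Neither theorem restricts the size of $V$ relative to the wavelength. The two results compare with earlier work as follows.
\begin{itemize}
\item Zhou \cite{Zhou}, Costabel--Darrigrand--Sakly \cite{CDS} and Ammari--Li--Zou \cite{ALZ} describe the essential spectrum of $\G_k$, and the last paper also expands the resolvent about its poles. Convergent eigenfunction expansions are known in the static case $k=0$, which is self-adjoint \cite{KPS}. In \cite{FM,FMR,CBS}, the expansion for $k>0$ is derived formally and tested numerically. We know of no earlier proof, even of completeness, for a general smooth dielectric.
\item For scalar diffraction problems, Agranovich and others obtained completeness and bases with brackets by treating the operator as a weak perturbation of an elliptic self-adjoint one; see \cite{AKSV}. Near $-1/2$, however, $\G_k$ is governed by the Neumann--Poincar\'e operator of $\partial V$. That operator is elliptic only when the Gaussian curvature is everywhere positive, and its symbol changes sign on a non-convex surface \cite{MR}. Our proofs do not use its ellipticity.
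\end{itemize}

What replaces ellipticity is a limit on absorption. For $k>0$ and $\I\lambda>0$, put
\begin{equation}\label{eq:Ddef}
D(k,\lambda):=\det\big[(\G_k^*-\lambda)(\G_k-\lambda)^{-1}\big].
\end{equation}
This is the determinant of the scattering matrix for the lossy susceptibility $\chi=1/\lambda$. It satisfies $|D|\le1$, and it is small when some incident wave is almost entirely absorbed.

\begin{theorem}[Absorption bound and its consequence for rough shapes]\label{thm:abs}
Let $0<a<b$ and $d>0$. There is a constant $C_0=C_0(a,b,d)$ such that the following hold for every measurable set $V$ of diameter at most $d$.
\begin{description}
\item[Absorption bound] For every $\lambda$ with $\I\lambda>0$,
\begin{equation}\label{eq:abs}
\int_a^b\log\frac1{|D(k,\lambda)|}\D k\le C_0 .
\end{equation}
\item[Distance from plane waves to the modes] Let $\mathfrak M_k\subset L^2(V;\mathbb C^3)$ be the closed span of the root vectors of $\G_k$ for its non-real eigenvalues $\lambda_j$. Let $\bm p_1,\bm p_2$ be orthonormal polarizations transverse to $\bm n$. Then
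\begin{equation}\label{eq:defect}
\delta(k):=\frac{k^3}{16\pi^2}\sum_{s=1}^2\varoiint_{|\bm n|=1}\dist(\bm p_se^{-ik\bm n\cdot\bm r},\mathfrak M_k)^2\D\Omega=\frac{k^3|V|}{2\pi}-\sum_j|\I\lambda_j|,
\end{equation}
and $\int_a^b\delta(k)\D k\le C_0|\Sigma|/2\pi$, where $|\Sigma|$ is the length of the essential spectrum $\Sigma\subset[-1,0]$ of the static operator $\G_0$. In particular, if $|\Sigma|=0$, then for almost every $k$ all plane waves lie in $\mathfrak M_k$.
\end{description}
\end{theorem}

The inequality \eqref{eq:abs} is in the tradition of the Bode--Fano bounds \cite{Fano}; see \cite{CAF,Han} for recent versions, the second of which involves determinants. Passivity at complex frequencies is used in a related way in \cite{SFJM}. The feature needed here is uniformity as $\lambda$ approaches the essential spectrum.

We prove Theorem~\ref{thm:abs} in \S\ref{sec:abs}. In \S\ref{sec:exp}, it yields, for almost every $k$, small circles around $0$ and $-1/2$ on whose upper halves the scattering matrix is uniformly invertible. Integration along these circles proves Theorem~\ref{thm:main}. The scattering matrix plays the role of Liv\v sic's characteristic function, and \eqref{eq:sumrule} is the equality in his completeness criterion \cite[Chap.~V]{GK}. The passage from characteristic functions to unconditional bases through Carleson measures follows ideas of Nikol'skii, Pavlov and Vasyunin \cite{NP,Nik}. Averaging a logarithm over a parameter is the idea behind Frostman's theorem \cite[Chap.~II]{Garnett}. Theorem~\ref{thm:convex} is proved in \S\ref{sec:convex}.

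Two questions are left open: whether the brackets can be omitted, and whether the basis property can actually fail at some wave number for a non-convex smooth dielectric.

\section{Energy balance and absorption bound}\label{sec:abs}
In this section $V$ is any measurable set of diameter at most $d$, and $\G_k$ acts on $L^2(V;\mathbb C^3)$. After a translation, $V$ lies in the ball $|\bm r|\le d$. We introduce the scattering matrix in \S\ref{sub:S}, estimate it at complex wave numbers in \S\ref{sub:complex}, and complete the proof of Theorem~\ref{thm:abs} in \S\ref{sub:rough}. The trace norm and the Hilbert--Schmidt norm are written $\|\cdot\|_1$ and $\|\cdot\|_2$.

\subsection{Scattering matrix for the Born equation}\label{sub:S}
We extend fields by zero outside $V$. We write $\widetilde\E$ for the unitary Fourier transform, and $\E=\E^{\parallel}+\E^{\perp}$ for the decomposition in $L^2(\mathbb R^3;\mathbb C^3)$ into longitudinal and transverse parts.

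Formula \eqref{eq:Born} defines $\G_k$ for every $k\in\mathbb C$. If $\I k<0$ or $k=0$, the scalar convolution in \eqref{eq:Born} has the multiplier $(|\bm q|^2-k^2)^{-1}$, so
\begin{equation}\label{eq:mult}
\langle\E,\G_k\E\rangle=-\|\E^\parallel\|^2+\iiint_{\mathbb R^3}\frac{k^2|\widetilde{\E^\perp}(\bm q)|^2}{|\bm q|^2-k^2}\D^3\bm q .
\end{equation}
Thus $-\hat I\le\G_0\le0$. The difference $\hat\gamma_k:=\G_k-\G_0$ has a symmetric kernel of size $O(|\bm r-\bm r'|^{-1})$, and is an entire function of $k$ with Hilbert--Schmidt values. We have $\G_k^*=\G_{-\bar k}$ and $[\bm F,\G_k\E]=[\G_k\bm F,\E]$. Since $\mathbb C\smallsetminus\Sigma$ is connected, the analytic Fredholm theorem shows that the spectrum of $\G_k$ outside $\Sigma$ consists of isolated eigenvalues of finite algebraic multiplicity.

Let $\mathfrak h$ be the space of square-integrable tangential fields on the unit sphere. For $\RE k\ge0$, define the far-field operator $\F_k\colon L^2(V;\mathbb C^3)\longrightarrow\mathfrak h$ by
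\[
(\F_k\E)(\bm n):=\frac{k^{3/2}}{4\pi}(\mathbf 1-\bm n\bm n)\iiint_Ve^{ik\bm n\cdot\bm r}\E(\bm r)\D^3\bm r,
\quad\text{so that}\quad
\F_{\bar k}^*\bm g=\frac{k^{3/2}}{4\pi}\varoiint e^{-ik\bm n\cdot\bm r}\bm g(\bm n)\D\Omega .
\]
Applying $k^2+\nabla\nabla\cdot$ to the identity $\varoiint e^{-ik\bm n\cdot\bm r}\D\Omega=4\pi\sin(k|\bm r|)/(k|\bm r|)$ gives
\[
\G_{-k}-\G_k=2i\F_{\bar k}^*\F_k .
\]
For $k>0$ this is the generalized optical theorem of \cite{Zhou}:
\begin{equation}\label{eq:optical}
\G_k=\A-i\F_k^*\F_k,\qquad\A=\A^*,\qquad\|\F_k\|_2^2=\frac{k^3|V|}{2\pi}.
\end{equation}

Let $\mathcal Q:=\{\RE k>0,\ \I k<0\}$. By \eqref{eq:mult},
\begin{equation}\label{eq:diss}
-\I\langle\E,\G_k\E\rangle=|\I k^2|\iiint_{\mathbb R^3}\frac{|\bm q\times\widetilde\E(\bm q)|^2}{\big||\bm q|^2-k^2\big|^2}\D^3\bm q\qquad(k\in\mathcal Q).
\end{equation}
By continuity, the left-hand side is non-negative on $\overline{\mathcal Q}$. For $k\in\overline{\mathcal Q}$ and $y:=\I\lambda>0$, we may therefore define
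\[
\hat R=\hat R(\lambda):=(\G_k-\lambda)^{-1},\qquad\hat S=\hat S(k,\lambda):=\hat I+2i\F_k\hat R\F_{\bar k}^*,\qquad D(k,\lambda):=\det\hat S,
\]
and we have $\|\hat R\|\le1/y$. For $k>0$, this $D$ agrees with \eqref{eq:Ddef}, by cyclicity of the determinant. It is continuous, holomorphic in $\lambda$, and holomorphic in $k\in\mathcal Q$.

\begin{lemma}[Energy balance]\label{lm:energy}
Let $k>0$ and $y=\I\lambda>0$, and write $\F=\F_k$. Then
\begin{align}
\hat R-\hat R^*&=2i\hat R^*(y+\F^*\F)\hat R=2i\hat R(y+\F^*\F)\hat R^*,\label{eq:RR}\\
\hat I-\hat S^*\hat S&=4y(\hat R\F^*)^*\hat R\F^*.\label{eq:SS}
\end{align}
Consequently $|D|\le1$. If $D\ne0$, then $\|\hat S^{-1}\|\le1/|D|$ and
\begin{equation}\label{eq:Wood}
(\G_k^*-\lambda)^{-1}=\hat R-2i\hat R\F^*\hat S^{-1}\F\hat R .
\end{equation}
\end{lemma}
\begin{proof}
The identities \eqref{eq:RR} follow from $(\G_k^*-\bar\lambda)-(\G_k-\lambda)=2i(y+\F^*\F)$. Inserting the first of them into
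\[
\hat S^*\hat S=\hat I+2i\F(\hat R-\hat R^*)\F^*+4\F\hat R^*\F^*\F\hat R\F^*
\]
gives \eqref{eq:SS}. The singular values of $\hat S$ are thus at most $1$, and their product is $|D|$. This proves the two inequalities. To check \eqref{eq:Wood}, multiply it on either side by $\G_k^*-\lambda=\G_k-\lambda+2i\F^*\F$.
\end{proof}

\subsection{Complex wave numbers and a shape-independent estimate}\label{sub:complex}
The dissipation \eqref{eq:diss} controls only the transverse part of a field, and only in a weak norm. This will be enough, because incident waves are curls of smooth fields. Define
\[
\hat J\colon H^2(\mathbb R^3;\mathbb C^3)\longrightarrow L^2(V;\mathbb C^3),\qquad\hat J\bm v:=(\nabla\times\bm v)|_V,
\]
where $\|\bm v\|_{H^s}:=\|(1+|\bm q|^2)^{s/2}\widetilde{\bm v}\|_{L^2}$. Fix $\varphi\in C_0^\infty(\mathbb R^3)$ equal to $1$ near the ball $|\bm r|\le d$, and put
\[
(\hat Z_k\bm g)(\bm r):=\varphi(\bm r)\varoiint\Big(\int_0^{\bm n\cdot\bm r}e^{-ikt}\D t\Big)\,\bm g(\bm n)\times\bm n\D\Omega .
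\]
The kernel of $\hat Z_k$ is smooth and compactly supported in $\bm r$. Hence $\hat Z_k\colon\mathfrak h\longrightarrow H^2(\mathbb R^3;\mathbb C^3)$ is a Hilbert--Schmidt operator, and $\|\hat Z_k\|_2$ is bounded for bounded $k$. Since $\bm n\times(\bm g\times\bm n)=\bm g$, we have
\begin{equation}\label{eq:factor}
\F_{\bar k}^*=\frac{k^{3/2}}{4\pi}\hat J\hat Z_k .
\end{equation}

\begin{proposition}[Scattering at complex wave numbers]\label{prop:complex}
There is a constant $C=C(b,d)$ such that
\begin{equation}\label{eq:trace}
\|\hat S(k,\lambda)-\hat I\|_1\le\frac{C|k|^3}{|\I k^2|}\qquad(k\in\mathcal Q,\ |k|\le2b,\ \I\lambda>0).
\end{equation}
\end{proposition}
\begin{proof}
We have $\big||\bm q|^2-k^2\big|\le(1+|k|^2)(1+|\bm q|^2)$. The Cauchy--Schwarz inequality in $\bm q$-space and \eqref{eq:diss} therefore give
\[
|\I k^2|\,|\langle\hat J\bm v,\E\rangle|^2\le(1+|k|^2)^2\|\bm v\|_{H^2}^2\big(-\I\langle\E,\G_k\E\rangle\big).
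\]
Taking the supremum over $\bm v$, and using $\I\lambda>0$, we obtain
\[
|\I k^2|\,\|\hat J^*\E\|_{H^2}^2\le(1+|k|^2)^2|\langle\E,(\G_k-\lambda)\E\rangle| .
\]
For $\E=\hat R\hat J\bm v$, the last factor is at most $\|\hat J^*\E\|_{H^2}\|\bm v\|_{H^2}$. Hence
\[
\|\hat J^*\hat R\hat J\|\le\frac{(1+|k|^2)^2}{|\I k^2|}.
\]
By \eqref{eq:factor}, $\hat S-\hat I=\frac{ik^3}{8\pi^2}\hat Z_{\bar k}^*(\hat J^*\hat R\hat J)\hat Z_k$. The two outer factors are Hilbert--Schmidt, so \eqref{eq:trace} follows.
\end{proof}

\begin{proof}[Proof of the absorption bound \eqref{eq:abs}]
Work in the sector $\Lambda:=\{k=|k|e^{-i\theta}:0<|k|<2b,\ 0<\theta<\pi/4\}$. There, the right-hand side of \eqref{eq:trace} equals $C|k|/\sin2\theta$. Recall that $|D-1|\le\exp\|\hat S-\hat I\|_1-1$. We can thus choose $k_0\in\Lambda$ on the ray $\theta=\pi/8$, depending only on $b$ and $d$, so close to the origin that $|D(k_0,\lambda)|\ge1/2$ for all $\lambda$.

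Let $\omega$ be the harmonic measure of $\Lambda$ at $k_0$. For fixed $\lambda$, the function $D(\cdot,\lambda)$ is holomorphic in $\Lambda$ and continuous on its closure. Therefore $-\log2\le\int_{\partial\Lambda}\log|D|\D\omega$, and
\begin{equation}\label{eq:harm}
\int_{[0,2b]}\log\frac1{|D(k,\lambda)|}\D\omega(k)\le\log2+\int_{\partial\Lambda\smallsetminus[0,2b]}\frac{2bC}{\sin2\theta}\D\omega(k).
\end{equation}
The map $k\mapsto(k/2b)^4$ takes $\Lambda$ onto a half-disc. By reflection, the density of $\omega$ on the circular arc is a difference of two Poisson kernels, and is $O(\sin4\theta)$. So the right-hand side of \eqref{eq:harm} is finite, and depends only on $b$ and $d$. On $(0,2b)$, the measure $\omega$ has a continuous positive density, and the integrand on the left is non-negative by Lemma~\ref{lm:energy}. Restricting that integral to $[a,b]$ proves \eqref{eq:abs}.
\end{proof}

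\subsection{Sum rule for rough dielectrics}\label{sub:rough}
Let $f\not\equiv0$ be holomorphic in the upper half-plane, with $|f|\le1$. Its canonical factorization \cite[Chap.~II]{Garnett} can be written as
\begin{equation}\label{eq:canon}
\log\frac1{|f(\lambda)|}=c\I\lambda+\int_{\I\zeta\ge0}\mathcal K(\lambda,\zeta)\D\nu(\zeta),\qquad
\mathcal K(\lambda,\zeta):=\frac1{4\I\zeta}\log\Big(1+\frac{4\I\lambda\I\zeta}{|\lambda-\zeta|^2}\Big).
\end{equation}
For real $\zeta$, the kernel takes its limiting value $\I\lambda/|\lambda-\zeta|^2$. Here $c\ge0$ and $\nu$ is a positive measure. In the open half-plane, $\nu$ consists of a mass $2\I\zeta$ at each zero $\zeta$ of $f$, counted with multiplicity. Since $t/(1+t)\le\log(1+t)\le t$, we have
\begin{equation}\label{eq:Kbounds}
\frac{\I\lambda}{|\lambda-\bar\zeta|^2}\le\mathcal K(\lambda,\zeta)\le\frac{\I\lambda}{|\lambda-\zeta|^2}.
\end{equation}

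\begin{proof}[End of the proof of Theorem~\ref{thm:abs}]
List Jordan chains that span the root spaces in $\mathfrak M_k$, and apply the Gram--Schmidt process. This gives an orthonormal basis $\bm e_j$ of $\mathfrak M_k$ in which $\G_k$ is triangular. Hence $\langle\bm e_j,\G_k\bm e_j\rangle=\lambda_j$, and \eqref{eq:optical} gives
\begin{equation}\label{eq:Schur}
\|\F_k\bm e_j\|^2=|\I\lambda_j| .
\end{equation}
By definition, $\delta(k)$ is the squared Hilbert--Schmidt norm of the restriction of $\F_k$ to $\mathfrak M_k^\perp$. Together with \eqref{eq:optical} and \eqref{eq:Schur}, this proves \eqref{eq:defect}. Isolated eigenvalues are stable under perturbation, so $\delta$ is upper semicontinuous, hence measurable.

Apply \eqref{eq:canon} to $f=D(k,\cdot)$. The zeros of the perturbation determinant \eqref{eq:Ddef} are the numbers $\bar\lambda_j$, with their algebraic multiplicities \cite[\S IV.3]{GK}. Near a real point outside $\Sigma$, the function $f$ is meromorphic. It has modulus one on the real axis there, by \eqref{eq:SS}. Thus $\nu|_{\mathbb R}$ is carried by $\Sigma$, and $\nu$ has bounded support.

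As $y\to+\infty$, we have $D(k,iy)=1-2\|\F_k\|_2^2/y+O(y^{-2})$. Comparison with \eqref{eq:canon} and \eqref{eq:Kbounds} shows that $c=0$ and that $\nu$ has total mass $2\|\F_k\|_2^2$. Hence $\nu(\mathbb R)=2\delta(k)$. For any open set $O\subset\mathbb R$ containing $\Sigma$, it follows that
\[
2\pi\delta(k)\le\liminf_{p\to\infty}\int_O\log\frac1{|D(k,x+i/p)|}\D x .
\]
Integrate over $a<k<b$. Fatou's lemma and \eqref{eq:abs} bound the result by $C_0|O|$. It remains to let $|O|$ decrease to $|\Sigma|$.
\end{proof}

\section{Carleson contours and modal expansion theorem}\label{sec:exp}
From now on, $V$ is a smooth dielectric. For every $\E\in L^2(V;\mathbb C^3)$ and $k\in\mathbb C$, the field $(\hat I+\G_k)\E$ is a curl in $V$. So $\Phi$ is invariant under both $\G_k$ and $\G_k^*$. The range of $\hat J$ also lies in $\Phi$. We may therefore restrict all operators to $\Phi$ without changing $\hat S$ or $\|\F_k\|_2$. By Zhou's theorem and the compactness of $\hat\gamma_k$, the essential spectrum on $\Phi$ is contained in $\{0,-1/2\}$ for all complex $k$.

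For $k>0$, define
\begin{equation}\label{eq:m}
m(k):=\liminf_{p\to\infty}\sum_{x\in\{0,-1/2\}}\log\frac1{|D(k,x+2^{-p}i)|}.
\end{equation}
Fatou's lemma and \eqref{eq:abs} give
\begin{equation}\label{eq:mint}
\int_a^bm(k)\D k\le2C_0 .
\end{equation}
In \S\S\ref{sub:semi}--\ref{sub:proj}, we show that $m(k)<+\infty$ implies the basis property. In \S\ref{sub:Jordan}, we exclude Jordan chains.

\subsection{Semicircles of bounded absorption}\label{sub:semi}
The next statement is a form of Hall's lemma (see \cite{Garnett}). We include a direct proof.

\begin{lemma}[From a point to a semicircle]\label{lm:semi}
There is an absolute constant $C_1$ with the following property. Let $f$ be holomorphic in the upper half-plane, with $|f|\le1$ and $|f(x+is)|\ge e^{-\ell}$, where $x\in\mathbb R$ and $s,\ell>0$. For all $r\in[s,2s]$ outside a set of measure at most $s/4$, we have $|f|\ge e^{-C_1\ell}$ on the semicircle $\{|\lambda-x|=r,\ \I\lambda>0\}$.
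\end{lemma}
\begin{proof}
We may assume $x=0$ and $s=1$. All constants $C$ below are absolute. Evaluating \eqref{eq:canon} at $\lambda=i$, and using \eqref{eq:Kbounds}, we get
\[
c+\int\frac{\D\nu(\zeta)}{(1+|\zeta|)^2}\le\ell .
\]
For $1\le|\lambda|\le2$, the term $c\I\lambda$ and the region $|\zeta|>4$ therefore contribute at most $C\ell$ to \eqref{eq:canon}.

Let $\nu_0$ be the restriction of $\nu$ to $|\zeta|\le4$; its mass is at most $25\ell$. Apply the weak-type Hardy--Littlewood maximal inequality to the image of $\nu_0$ under $\zeta\mapsto|\zeta|$. For $r\in[1,2]$ outside a set of measure at most $1/4$, it gives $\nu_0\{\,||\zeta|-r|\le t\}\le C\ell t$ for all $t>0$. For such $r$ and $|\lambda|=r$, we obtain
\begin{equation}\label{eq:growth}
\nu_0\{|\zeta-\lambda|\le t\}\le C\ell t\qquad(t>0).
\end{equation}

Write $y=\I\lambda$ and $t=|\lambda-\zeta|$. If $t\ge y/2$, we use $\mathcal K\le y/t^2$. If $t<y/2$, then $y/2<\I\zeta<3y/2$, and so $\mathcal K\le(2y)^{-1}\log(1+6y^2/t^2)$. In both cases,
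\[
\mathcal K(\lambda,\zeta)\le\frac3y\log\Big(1+\frac{y^2}{t^2}\Big).
\]
The right-hand side decreases in $t$, and its integral over $t>0$ equals $3\pi$. Hence \eqref{eq:growth} gives $\int\mathcal K(\lambda,\zeta)\D\nu_0(\zeta)\le3\pi C\ell$.
\end{proof}

\subsection{Riesz projections and unconditional convergence}\label{sub:proj}
In this subsection we fix $k>0$ and drop the subscript $k$. The following uniqueness statement is known (cf.~\cite{Zhou,ALZ}); the short proof covers hollow bodies as well.

\begin{lemma}[Absence of real eigenvalues]\label{lm:real}
If $x\in\mathbb R\smallsetminus\{-1\}$, then $\G-x$ is injective and has dense range in $\Phi$.
\end{lemma}
\begin{proof}
Let $\G\E=x\E$. Let $\bm U\in L^2_{\rm loc}(\mathbb R^3;\mathbb C^3)$ be given by the formula for $\G\E$ in \eqref{eq:Born}, now on the whole space. In the sense of distributions,
\[
\nabla\times\nabla\times\bm U-k^2\bm U=k^2\E .
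\]
If $x=0$, then $\bm U=\bm0$ in $V$, and hence $\E=\bm0$. Otherwise $\nabla\times\nabla\times\bm U=k^2\epsilon\bm U$, where $\epsilon=1+1/x\ne0$ in $V$ and $\epsilon=1$ outside.

By \eqref{eq:optical}, $\F\E=\bm0$. Rellich's lemma \cite{CK} then shows that $\bm U$ vanishes on the unbounded component of $\mathbb R^3\smallsetminus\partial V$. Suppose that $\bm U$ vanishes on one side of a small piece of $\partial V$. Near that piece, it solves the last equation with a constant $\epsilon\ne0$. It is therefore divergence-free and solves a Helmholtz equation there, so it is real analytic and vanishes on the other side too. Crossing finitely many boundary components gives $\bm U=\bm0$, and so $\E=\bm0$.

Complex conjugation intertwines $\G$ and $\G^*$. Thus $\G^*-x$ is also injective, and $\G-x$ has dense range.
\end{proof}

\begin{proposition}[Basis criterion]\label{prop:basis}
Suppose that $m(k)<+\infty$. There are radii $r_1>r_2>\cdots\to0$ with the following property. Put $r_0=+\infty$, and let $\hat P_n$ be the Riesz projection of $\G$ for the finitely many eigenvalues with $r_n<\dist(\lambda,\{0,-1/2\})<r_{n-1}$. Then \eqref{eq:Riesz} holds, with unconditional convergence and with $\log L\le C[1+m(k)]$ for an absolute constant $C$. The sum rule \eqref{eq:sumrule} also holds.
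\end{proposition}
\begin{proof}
\emph{Step 1: contours.} Choose numbers $s_n$ of the form $2^{-p}$, with $s_1<1/8$ and $s_{n+1}\le s_n/4$, at which the sum in \eqref{eq:m} is at most $m(k)+1$. Apply Lemma~\ref{lm:semi} at both $0$ and $-1/2$. Since the spectrum is countable, we can choose $r_n\in[s_n,2s_n]$ so that the pair of circles
\[
\Gamma_n:=\{\lambda:\dist(\lambda,\{0,-1/2\})=r_n\}
\]
avoids the spectrum, and so that, by Lemma~\ref{lm:energy},
\[
\|\hat S^{-1}\|\le M:=e^{C_1[m(k)+1]}\qquad\text{on }\Gamma_n^+:=\Gamma_n\cap\{\I\lambda>0\}.
\]

Let $\hat\Pi_n$ be the Riesz projection of $\G$ for the interior of $\Gamma_n$, and let $\hat\Pi_0=\hat I$. Then $\hat P_n=\hat\Pi_{n-1}-\hat\Pi_n$ and $\hat\Pi_n^*=-\frac1{2\pi i}\oint_{\Gamma_n}(\G^*-\lambda)^{-1}\D\lambda$. On the lower halves $\Gamma_n^-$, the integrand is $\hat R(\bar\lambda)^*$. On $\Gamma_n^+$, it is given by \eqref{eq:Wood}. Hence $\hat\Pi_n^*=\hat Q_n+\hat X_n$, where
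\[
\hat Q_n:=-\frac1{2\pi i}\Big[\int_{\Gamma_n^+}\hat R(\lambda)\D\lambda+\int_{\Gamma_n^-}\hat R(\bar\lambda)^*\D\lambda\Big],\qquad
\hat X_n:=\frac1\pi\int_{\Gamma_n^+}\hat R\F^*\hat S^{-1}\F\hat R\D\lambda .
\]
We also put $\hat Q_0=\hat I$ and $\hat X_0=0$.

\emph{Step 2: the operators $\hat Q_n$.} Let $\bm u\in\Phi$. By \eqref{eq:RR}, the function $\langle\bm u,\hat R(\lambda)\bm u\rangle$ has non-negative imaginary part in the upper half-plane. It behaves like $-\|\bm u\|^2/\lambda$ at infinity. The Herglotz representation gives a positive measure $\mu_{\bm u}$ on $\mathbb R$, of mass $\|\bm u\|^2$, such that
\[
\langle\bm u,\hat R(\lambda)\bm u\rangle=\int\frac{\D\mu_{\bm u}(t)}{t-\lambda}.
\]
In the lower half-plane, the same integral equals $\langle\bm u,\hat R(\bar\lambda)^*\bm u\rangle$. The resolvent is bounded near the four real points of $\Gamma_n$, so $\mu_{\bm u}$ has a bounded density there. Fubini's theorem therefore applies, and yields
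\[
\langle\bm u,\hat Q_n\bm u\rangle=\mu_{\bm u}\{t:\dist(t,\{0,-1/2\})<r_n\}.
\]
Thus $\hat I=\hat Q_0\ge\hat Q_1\ge\cdots\ge0$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:Q}
\sum_n|\langle\bm w,(\hat Q_{n-1}-\hat Q_n)\bm u\rangle|\le\|\bm u\|\|\bm w\|\qquad(\bm u,\bm w\in\Phi).
\end{equation}

Let $x\in\{0,-1/2\}$. We have $\|y\hat R(x+iy)\|\le1$, and the operator $\hat R(x+iy)(\G-x)=\hat I+iy\hat R(x+iy)$ has norm at most $2$. As $y\to0^+$, the operators $y\hat R(x+iy)$ thus tend strongly to zero on the range of $\G-x$. By Lemma~\ref{lm:real}, they do so on all of $\Phi$. Hence $\mu_{\bm u}(\{x\})=0$, and $\hat Q_n\to0$ weakly.

\emph{Step 3: the operators $\hat X_n$.} By \eqref{eq:RR}, both $\|\F\hat R(\lambda)\bm u\|^2$ and $\|\F\hat R(\lambda)^*\bm u\|^2$ are at most $\I\langle\bm u,\hat R(\lambda)\bm u\rangle$. The integral of the latter over any horizontal line is $\pi\|\bm u\|^2$. So $\F\hat R(\lambda)\bm u$ and the complex conjugate of $\F\hat R(\lambda)^*\bm u$ belong to the $\mathfrak h$-valued Hardy space of the upper half-plane, with squared norms at most $\pi\|\bm u\|^2$.

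Since $r_{n+1}\le r_n/2$, the part of $\bigcup_n\Gamma_n^+$ inside any disc of radius $t$ has length at most $Ct$. Arc length on this union is therefore a Carleson measure, with an absolute constant. Carleson's embedding theorem \cite[Theorem II.3.9]{Garnett}, applied to each coordinate in an orthonormal basis of $\mathfrak h$, gives
\[
\sum_n\int_{\Gamma_n^+}\big(\|\F\hat R\bm u\|^2+\|\F\hat R^*\bm u\|^2\big)|\mathrm d\lambda|\le C\|\bm u\|^2 .
\]
Consequently,
\begin{equation}\label{eq:X}
\sum_n|\langle\bm w,\hat X_n\bm u\rangle|\le\frac M\pi\sum_n\int_{\Gamma_n^+}\|\F\hat R^*\bm w\|\,\|\F\hat R\bm u\|\,|\mathrm d\lambda|\le CM\|\bm u\|\|\bm w\| .
\end{equation}

\emph{Step 4: summation.} By \eqref{eq:Q} and \eqref{eq:X},
\[
\sum_n|\langle\hat P_n\bm w,\bm u\rangle|\le L\|\bm u\|\|\bm w\|,\qquad L:=1+2CM .
\]
Every finite sum $\sum c_n\hat P_n$ with $|c_n|\le1$ therefore has norm at most $L$. Steps 2 and 3 also show that $\hat\Pi_n\to0$ weakly. The linear span of the ranges of the $\hat P_n$ is thus weakly dense, hence dense. On this span, the series $\sum c_n\hat P_n\bm F$ has only finitely many non-zero terms, because $\hat P_n\hat P_{n'}=0$ for $n\ne n'$. By the uniform bound, it converges in norm for all $\bm F\in\Phi$ and all bounded sequences $(c_n)$. In particular, $\bm F=\sum\hat P_n\bm F$ unconditionally.

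For signs $c_n=\pm1$, the operator $\hat U=\sum c_n\hat P_n$ satisfies $\hat U^2=\hat I$. Hence $L^{-1}\|\bm F\|\le\|\hat U\bm F\|\le L\|\bm F\|$. Averaging $\|\hat U\bm F\|^2$ over independent random signs gives the inequalities in \eqref{eq:Riesz}.

Finally, the root vectors are complete in $\Phi$. The Gram--Schmidt process turns them into an orthonormal basis of $\Phi$ satisfying \eqref{eq:Schur}. Summing over this basis gives \eqref{eq:sumrule}.
\end{proof}

\subsection{Analytic continuation and absence of Jordan chains}\label{sub:Jordan}
For imaginary $k$, the operator $\G_k$ is self-adjoint and has no Jordan chains. This cannot be transferred to real $k$ by following a single eigenvalue, which might run into $0$ or $-1/2$ on the way. We use instead a subharmonicity argument of the kind developed by Vesentini and Aupetit \cite{Aupetit}.

\begin{proposition}[Scarcity of Jordan chains]\label{prop:Jordan}
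For all $k\in\mathbb C$ outside a countable set, every eigenvalue $\lambda\notin\{0,-1/2\}$ of $\G_k\colon\Phi\longrightarrow\Phi$ is semisimple.
\end{proposition}
\begin{proof}
Let $\lambda_0\notin\{0,-1/2\}$ be an eigenvalue of $\G_{k_0}$. We recall the local picture from \cite[\S II.1 and \S VII.1]{Kato}. For $k$ in a small punctured disc about $k_0$, the eigenvalues near $\lambda_0$ are the values of finitely many Puiseux series in $k-k_0$. The eigennilpotent of each series is a Laurent series in a fractional power of $k-k_0$, with a finite principal part. After the disc is shrunk, this nilpotent vanishes either identically or nowhere. In the second case, call the series \emph{defective}.

Let $\mathcal Z$ be the set of pairs $(k_0,\lambda_0)$ through which a defective series passes. Near any pair $(k_0,\lambda_0)$ as above, $\mathcal Z$ is the union of the graphs of the defective series. Off these graphs, a Jordan chain can occur only at $(k_0,\lambda_0)$ itself. The non-semisimple pairs outside $\mathcal Z$ thus form a discrete set, which is countable. It remains to show that $\mathcal Z$ is empty.

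Put
\[
u(k):=\sup\{\log|\lambda(1+2\lambda)|:(k,\lambda)\in\mathcal Z\},\qquad\sup\varnothing=-\infty .
\]
Fix $\tau\in\mathbb R$ and $k_0\in\mathbb C$. Only finitely many eigenvalues of $\G_{k_0}$ satisfy $\log|\lambda(1+2\lambda)|\ge\tau-1$. By upper semicontinuity of the spectrum, $\max(u,\tau)$ is, near $k_0$, the maximum of $\tau$ and of the functions $\log|\lambda(k)(1+2\lambda(k))|$, taken over all determinations of finitely many defective series. This maximum is continuous, and is subharmonic on a punctured disc. It is therefore subharmonic at $k_0$ too.

Letting $\tau\to-\infty$, we see that $u$ is either subharmonic on $\mathbb C$ or identically $-\infty$. No defective series can be centered on the imaginary axis, since $\G_k$ is self-adjoint along that axis. So $u=-\infty$ on a line, which is not a polar set. Hence $u\equiv-\infty$ and $\mathcal Z=\varnothing$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
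Discard the set where $m(k)=+\infty$, which is null by \eqref{eq:mint}, and the countable set of Proposition~\ref{prop:Jordan}. By Lemma~\ref{lm:real}, neither $0$ nor $-1/2$ is an eigenvalue. Hence all eigenvalues are semisimple and of finite multiplicity.

The form $[\cdot,\cdot]$ is non-degenerate on $\Phi$, and the Riesz projections of $\G_k$ are symmetric with respect to it. Distinct eigenspaces are therefore orthogonal for this form, and the form is non-degenerate on each of them. So each eigenspace has a basis with $[\E_i,\E_j]=\delta_{ij}$, and its Riesz projection is $\bm F\mapsto\sum[\E_j,\bm F]\E_j$, summed over that basis.

Proposition~\ref{prop:basis} now gives \eqref{eq:Riesz} and \eqref{eq:sumrule}, once the empty brackets are dropped. To obtain \eqref{eq:formal}, apply the bounded operator $(\hat I-\chi\G_k)^{-1}$ to the expansion of $\E_{\rm inc}$. This inverse exists for $\I\chi<0$ by \eqref{eq:optical}, and for real $\chi\notin\{-1,-2\}$ by Lemma~\ref{lm:real}.
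\end{proof}

\begin{remark}
The brackets depend on neither $\chi$ nor $\E_{\rm inc}$. By Proposition~\ref{prop:basis} and \eqref{eq:mint}, one can choose $L=L(k)$ so that $\int_a^b\log L(k)\D k$ is bounded in terms of $a$, $b$ and the diameter of $V$ alone. The scattered field depends continuously on $\E\in\Phi$. Its modal series therefore also converges in brackets, locally uniformly outside $V\cup\partial V$, and so does that of the far-field pattern.\hfill$\square$
\end{remark}

\section{Convexity and modal expansion at every wavelength}\label{sec:convex}
In view of \S\ref{sec:exp}, Theorem~\ref{thm:convex} will follow if we show that $m(k)=0$ for every $k>0$. We fix $k$, and recall the decomposition $\G=\A-i\F^*\F$. In \S\ref{sub:onesided}, we give a criterion that applies when the spectrum of $\A$ approaches a point from one side only. In \S\ref{sub:retard}, we verify it at $0$ and at $-1/2$.

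\subsection{One-sided spectra and vanishing absorption}\label{sub:onesided}
\begin{lemma}[One-sided criterion]\label{lm:onesided}
Let $x_0\in\mathbb R$. Suppose that there are a self-adjoint operator $\hat B$ of finite rank on $\Phi$ and constants $\varepsilon,C>0$ such that, for all $x\in(x_0-\varepsilon,x_0)$, the operator $\A+\hat B-x$ is invertible and
\begin{equation}\label{eq:onesided}
\hat J^*(\A+\hat B-x)^{-1}\hat J\le C\hat I .
\end{equation}
Then $|D(k,x_0+iy)|\to1$ as $y\to0^+$.
\end{lemma}
\begin{proof}
The spectrum of $\A$ in $(x_0-\varepsilon,x_0)$ consists of at most $\rank\hat B$ eigenvalues. Decreasing $\varepsilon$, we may assume that there are none. On this interval, define the self-adjoint trace class operators $\hat M(x):=\F(\A-x)^{-1}\F^*$.

The operator $\hat M(x)$ differs from $\F(\A+\hat B-x)^{-1}\F^*$ by an operator of rank at most $\rank\hat B$. By \eqref{eq:factor} and \eqref{eq:onesided}, we have $\F(\A+\hat B-x)^{-1}\F^*\le C'\hat Z_k^*\hat Z_k$. The min-max principle gives
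\begin{equation}\label{eq:phase}
\vartheta(x):=\Tr\arctan\hat M(x)\le\frac\pi2\rank\hat B+C'\|\hat Z_k\|_2^2 .
\end{equation}

Put $\hat Y(x):=(\A-x)^{-1}\F^*[\hat I-i\hat M(x)]^{-1}$. Then $(\G-x)\hat Y(x)=\F^*$. Moreover, since $\hat M'=\F(\A-x)^{-2}\F^*$,
\[
\vartheta'(x)=\Tr[(\hat I+\hat M^2)^{-1}\hat M']=\|\hat Y(x)\|_2^2 .
\]
By \eqref{eq:phase}, the function $\|\hat Y(x)\|_2^2$ is integrable up to $x_0$.

Now let $\lambda=x_0+iy$ with $y$ small, and let $x\in[x_0-2y,x_0-y]$. We have $\hat R(\lambda)\F^*=[\hat I+(\lambda-x)\hat R(\lambda)]\hat Y(x)$, and the bracket has norm at most $4$. By \eqref{eq:SS},
\[
1-|D|^2\le\Tr(\hat I-\hat S^*\hat S)=4y\|\hat R(\lambda)\F^*\|_2^2\le64\int_{x_0-2y}^{x_0-y}\|\hat Y(x)\|_2^2\D x .
\]
The right-hand side tends to zero with $y$.
\end{proof}

\subsection{Retardation and the universal resonance}\label{sub:retard}
We first recall the static operator (cf.~\cite{Zhou,KPS}). There is an orthogonal decomposition $\Phi=\Phi_0\oplus W$. Here $\Phi_0$ consists of the fields with zero normal trace, and $W$ of the gradients of harmonic functions in $H^1(V)$. Define the single layer potential and the Neumann--Poincar\'e operator by
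\[
(\mathsf S\psi)(\bm r):=\varoiint_{\partial V}\frac{\psi(\bm r')\D S'}{4\pi|\bm r-\bm r'|},\qquad
(\mathsf K\psi)(\bm r):=\varoiint_{\partial V}\frac{\bm n(\bm r)\cdot(\bm r-\bm r')}{4\pi|\bm r-\bm r'|^3}\psi(\bm r')\D S',
\]
where $\bm n$ is now the outward normal. On $\partial V$, both are classical pseudodifferential operators of order $-1$. The operator $\mathsf S$ is elliptic and invertible, and $\mathsf S\mathsf K$ is symmetric.

Every element of $W$ has the form $\nabla\mathsf S\psi$ with $\psi\in H^{-1/2}(\partial V)$, and its normal trace is $(\frac12-\mathsf K)\psi$. For $\E\in\Phi$, the divergence theorem gives $\G_0\E=-\nabla\mathsf S(\bm n\cdot\E)$. Therefore
\begin{equation}\label{eq:static}
\G_0|_{\Phi_0}=0,\qquad(\G_0+\tfrac12)\nabla\mathsf S\psi=\nabla\mathsf S\mathsf K\psi .
\end{equation}
In particular, $\G_0+\frac12$ is compact on $W$.

Sobolev norms of vector fields below refer to their zero extensions to $\mathbb R^3$.

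\begin{lemma}[Positivity of retardation]\label{lm:ret}
For $\E\in L^2(V;\mathbb C^3)$, we have
\[
\RE\langle\E,\hat\gamma_k\E\rangle\ge k^2\|\E^\perp\|_{H^{-1}}^2-C\|\E\|_{H^{-2}}^2 .
\]
\end{lemma}
\begin{proof}
Expand the exponential in \eqref{eq:Born}. For any complex $k$, the convolution kernel of $\hat\gamma_k$ is
\[
k^2\Big(\frac{\mathbf 1}{4\pi|\bm r|}-\nabla\nabla\frac{|\bm r|}{8\pi}\Big)+f_1(\bm r)+|\bm r|f_2(\bm r)+\nabla\nabla\big(|\bm r|^3f_3(\bm r)\big),
\]
with smooth $f_1,f_2,f_3$. As $V$ is bounded, we may take these functions compactly supported. The last three terms then have Fourier transforms of size $O((1+|\bm q|)^{-4})$. The first term cancels in $\hat\gamma_k+k^2\hat\gamma_{-i}$, so
\[
|\langle\E,(\hat\gamma_k+k^2\hat\gamma_{-i})\E\rangle|\le C\|\E\|_{H^{-2}}^2 .
\]
Finally, \eqref{eq:mult} gives $-\langle\E,\hat\gamma_{-i}\E\rangle=\|\E^\perp\|_{H^{-1}}^2$.
\end{proof}

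We shall use the following observation twice. Let $\|\cdot\|_*$ be a Hilbertian norm on a closed subspace of $\Phi$, dominated by the $L^2$-norm. Let $\rho$ be a non-negative quadratic form that is compact with respect to $\|\cdot\|_*$. Truncating the spectral decomposition of $\rho$, we find, for each $\eta>0$, a bounded operator $\hat B\ge0$ of finite rank such that
\begin{equation}\label{eq:Ehrling}
\rho(\E)\le\eta\|\E\|_*^2+\langle\E,\hat B\E\rangle .
\end{equation}

\begin{proposition}[The limit of infinite permittivity]\label{prop:zero}
For every smooth dielectric and every $k>0$, we have $|D(k,iy)|\to1$ as $y\to0^+$.
\end{proposition}
\begin{proof}
For $\E\in\Phi_0$, we have $\E^\perp=\E$. By \eqref{eq:static} and Lemma~\ref{lm:ret},
\[
\langle\E,\A\E\rangle\ge k^2\|\E\|_{H^{-1}}^2-C\|\E\|_{H^{-2}}^2\qquad(\E\in\Phi_0).
\]
The compression of $\A$ to $W$ is $-\frac12$ plus a compact operator. Using \eqref{eq:Ehrling}, we can choose a block diagonal self-adjoint $\hat B$ of finite rank such that
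\[
\langle\E,(\A+\hat B)\E\rangle\ge\tfrac{k^2}2\|\E\|_{H^{-1}}^2\ \text{ on }\Phi_0,\qquad
\langle\E,(\A+\hat B)\E\rangle\le-\tfrac14\|\E\|^2\ \text{ on }W .
\]

For $-1/8<x<0$, write $\A+\hat B-x$ as a block matrix $(\hat T_{ij})$ on $\Phi_0\oplus W$. Then $\hat T_{00}\ge|x|$, and the Schur complement $\hat T_{11}-\hat T_{10}\hat T_{00}^{-1}\hat T_{01}$ is at most $-1/8$. By the block inversion formula, $\A+\hat B-x$ is invertible and its inverse is at most $\hat T_{00}^{-1}\oplus0$. Hence
\[
\langle\hat J\bm v,(\A+\hat B-x)^{-1}\hat J\bm v\rangle\le\sup_{\bm0\ne\E\in\Phi_0}\frac{|\langle\hat J\bm v,\E\rangle|^2}{\langle\E,\hat T_{00}\E\rangle}\le\frac2{k^2}\|\bm v\|_{H^2}^2 .
\]
Lemma~\ref{lm:onesided} now applies with $x_0=0$.
\end{proof}

At $-1/2$, we need the following special case of Melin's inequality (\cite{Melin}; see also \cite[\S22.3]{Hormander}). Let $\mathsf Q$ be a symmetric classical pseudodifferential operator of order $-2$ on a closed manifold. Suppose that its principal symbol is non-negative, and that its subprincipal symbol vanishes wherever the principal symbol does. Then, for every $\eta>0$,
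\begin{equation}\label{eq:Melin}
\langle\psi,\mathsf Q\psi\rangle\ge-\eta\|\psi\|_{H^{-3/2}}^2-C_\eta\|\psi\|_{H^{-2}}^2 .
\end{equation}

\begin{lemma}[Almost positivity on convex surfaces]\label{lm:Melin}
Let $V$ be as in Theorem~\ref{thm:convex}. For every $\eta>0$ there is $C_\eta$ such that all fields $\E=\nabla\mathsf S\psi\in W$ satisfy
\[
\langle\E,(\G_0+\tfrac12)\E\rangle\ge-\eta\|\psi\|_{H^{-3/2}(\partial V)}^2-C_\eta\|\psi\|_{H^{-2}(\partial V)}^2 .
\]
\end{lemma}
\begin{proof}
By \eqref{eq:static} and Green's formula, the left-hand side equals $\langle\psi,\mathsf Q\psi\rangle_{\partial V}$, where
\[
\mathsf Q:=\tfrac12\mathsf S\mathsf K-\mathsf K^*\mathsf S\mathsf K .
\]
In an orthonormal frame of principal directions, with principal curvatures $\kappa_1,\kappa_2\ge0$, the principal symbols of $\mathsf S$ and $\mathsf K$ are (see \cite{MR})
\[
\frac1{2|\xi|}\qquad\text{and}\qquad\frac{\kappa_1\xi_2^2+\kappa_2\xi_1^2}{4|\xi|^3}.
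\]
The principal symbol of $\mathsf Q$ is thus non-negative. The operator $\mathsf K^*\mathsf S\mathsf K$ has order $-3$, and its principal symbol vanishes wherever that of $\mathsf Q$ does. To apply \eqref{eq:Melin}, it suffices to show that the subprincipal symbol $\sigma$ of $\mathsf S\mathsf K$ is zero.

Let the operators act on half-densities, and use local coordinates $z$. Taylor's formula expands the kernels of $\mathsf S$ and $\mathsf K$ in terms that are homogeneous in $z-z'$. The term of degree $-1$ is even in $z-z'$, and the term of degree $0$ is odd. In each of the two symbols, the term of degree $-1$ is therefore even in $\xi$, and the term of degree $-2$ is odd. By the composition formula, the symbol $p_{-2}+p_{-3}+\cdots$ of $\mathsf S\mathsf K$ has $p_{-2}$ even and $p_{-3}$ odd. So
\[
\sigma=p_{-3}+\frac i2\sum_j\partial_{z_j}\partial_{\xi_j}p_{-2}
\]
is odd in $\xi$. On the other hand, $\sigma$ is real because $\mathsf S\mathsf K$ is symmetric, and $\sigma(z,-\xi)=\overline{\sigma(z,\xi)}$ because $\mathsf S\mathsf K$ has a real kernel. Thus $\sigma$ is also even, and $\sigma=0$.
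\end{proof}

\begin{proposition}[The limit $\epsilon_r\to-1$]\label{prop:half}
Let $V$ be as in Theorem~\ref{thm:convex}. For every $k>0$, we have $|D(k,-\frac12+iy)|\to1$ as $y\to0^+$.
\end{proposition}
\begin{proof}
Write $\E\in\Phi$ as $\E=\bm u+\bm w$, with $\bm u\in\Phi_0$ and $\bm w=\nabla h\in W$. Each component of $V$ has a connected boundary. We may therefore normalize $h=\mathsf S\psi$ to have mean zero on every component of $\partial V$. Put
\[
\|\E\|_*^2:=\|\bm u\|^2+\|\psi\|_{H^{-3/2}(\partial V)}^2 .
\]
The norms $\|\psi\|_{H^{-3/2}(\partial V)}$ and $\|h\|_{H^{-1/2}(\partial V)}$ are equivalent. We claim that
\begin{equation}\label{eq:norms}
C^{-1}\|\bm w\|_{H^{-1}}\le\|h\|_{H^{-1/2}(\partial V)}\le C\|\bm w^\perp\|_{H^{-1}} .
\end{equation}
Both inequalities come from the identity
\[
\iiint_V\bm F\cdot\nabla h\D^3\bm r=\varoiint_{\partial V}h\,\bm n\cdot\bm F\D S-\iiint_Vh\,\nabla\cdot\bm F\D^3\bm r\qquad(\bm F\in H^1(\mathbb R^3;\mathbb C^3)).
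\]
For the first, use the trace theorem and the standard bound $\|h\|_{L^2(V)}\le C\|h\|_{H^{-1/2}(\partial V)}$ for harmonic functions. For the second, take $f\in H^{1/2}(\partial V)$ with mean zero on each component, and solve the Laplace--Beltrami equation $\Delta_{\partial V}g=f$. Extend the tangential field $\bm n\times\nabla_{\partial V}g\in H^{3/2}(\partial V;\mathbb C^3)$ to a field $\bm v$ with $\|\bm v\|_{H^2}\le C\|f\|_{H^{1/2}(\partial V)}$. Then $\bm n\cdot\nabla\times\bm v=f$. The choice $\bm F=\nabla\times\bm v$ gives
\[
\Big|\varoiint_{\partial V}hf\D S\Big|\le C\|f\|_{H^{1/2}(\partial V)}\|\bm w^\perp\|_{H^{-1}},
\]
which proves \eqref{eq:norms}.

Since $\E^\perp=\bm u+\bm w^\perp$, it follows that, for some $c>0$,
\[
\|\E\|_{H^{-1}}\le C\|\E\|_*,\qquad\tfrac12\|\bm u\|^2+k^2\|\E^\perp\|_{H^{-1}}^2\ge3c\|\E\|_*^2 .
\]
We now use \eqref{eq:static}, Lemma~\ref{lm:ret}, and Lemma~\ref{lm:Melin} with $\eta=c$:
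\begin{align*}
\langle\E,(\A+\tfrac12)\E\rangle&=\tfrac12\|\bm u\|^2+\langle\bm w,(\G_0+\tfrac12)\bm w\rangle+\RE\langle\E,\hat\gamma_k\E\rangle\\
&\ge2c\|\E\|_*^2-C\big(\|\psi\|_{H^{-2}(\partial V)}^2+\|\E\|_{H^{-2}}^2\big).
\end{align*}
The last form is compact with respect to $\|\cdot\|_*$. By \eqref{eq:Ehrling}, there is $\hat B\ge0$ of finite rank such that
\[
\langle\E,(\A+\hat B+\tfrac12)\E\rangle\ge c\|\E\|_*^2\ge c'\|\E\|_{H^{-1}}^2 .
\]
For $x<-1/2$, the operator $\A+\hat B-x$ is therefore positive and invertible. Since $|\langle\hat J\bm v,\E\rangle|\le\|\bm v\|_{H^2}\|\E\|_{H^{-1}}$, condition \eqref{eq:onesided} holds with $C=1/c'$. Lemma~\ref{lm:onesided} applies with $x_0=-1/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:convex}]
Propositions~\ref{prop:zero} and \ref{prop:half} give $m(k)=0$ for every $k>0$. Proposition~\ref{prop:basis} then yields \eqref{eq:Riesz} with an absolute constant $L$, together with \eqref{eq:sumrule}. The only wave numbers discarded in the proof of Theorem~\ref{thm:main} are now those of Proposition~\ref{prop:Jordan}, and they form a countable set.
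\end{proof}

\begin{remark}
The last argument depends on $k>0$. If a convex body has a flat face, then $\mathsf K$ has infinitely many negative eigenvalues \cite{GHS}, so the static eigenvalues approach $-1/2$ from both sides. Retardation, however weak, leaves only finitely many eigenvalues of $\A$ to the left of $-1/2$.\hfill$\square$
\end{remark}

\begin{remark}
Proposition~\ref{prop:zero} does not require convexity. For any smooth dielectric, the root vectors can thus fail to form a Riesz basis with brackets only if $D(k,-\frac12+2^{-p}i)\to0$ as $p\to\infty$. The only possible obstruction is therefore the resonance $\epsilon_r=-1$ of \cite{Zhou}, and \eqref{eq:abs} confines it to a null set of wavelengths.\hfill$\square$
\end{remark}

\end{document}
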